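\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\non}{\operatorname{\mathsf{non}}}
\newcommand{\cof}{\operatorname{\mathsf{cof}}}
\newcommand{\clop}{\operatorname{\mathsf{Clop}}}
\newcommand{\nor}{\operatorname{\mathsf{nor}}}
\newcommand{\rest}{{\mathord{\restriction}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Cantor sets in compact spaces of small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We locate in Cicho\'n's diagram the least weight of a non-scattered
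compact space that contains no Cantor set. In particular, such a space
of weight $\aleph_1$ exists if $\cof(\M)=\aleph_1$, but need not exist if
${\mathfrak d}=\aleph_1$.
\end{abstract}
\maketitle

\section{Introduction}
All spaces are Hausdorff, and a Cantor set is a homeomorphic copy of
$2^\omega$. The algebra of clopen subsets of $Y$ is denoted by
$\clop(Y)$. We write $\M$ and $\N$ for the meager and null ideals, and
follow \cite{BJ,Blass} for the cardinal invariants of the continuum.
Recall that ${\mathfrak h}\leq{\mathfrak b}$,
${\mathfrak s}\leq{\mathfrak d}$ and
$\cof(\M)=\max\{{\mathfrak d},\non(\M)\}$. By $\cof([\kappa]^\omega)$ we
mean the cofinality of the countable subsets of $\kappa$ under inclusion.

\begin{definition}
We consider the following two cardinals:
\begin{enumerate}
\item $\kk$ is the least weight of a compact space that is not scattered
  and contains no Cantor set,
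\item ${\mathfrak z}$ is the least weight of an infinite compact space
  with no nontrivial convergent sequence.
\end{enumerate}
\end{definition}

Thus the Cantor--Bendixson dichotomy, that a compact space is scattered
or contains a Cantor set, holds exactly for the weights below $\kk$.
An infinite scattered compact space has a nontrivial convergent
sequence, so $\kk\leq{\mathfrak z}\leq{\mathfrak c}$.

Hart and Kunen proved that $\cov(\M)\leq\kk$ (\cite{HK}, Proposition
5.3). They observed that $\cov(\M)$ cannot be replaced by
${\mathfrak c}$, since ${\mathfrak z}=\aleph_1$ in the random model by a
theorem of Dow and Fremlin \cite{DF}; see also the discussion after
Example 2.20 in \cite{Kunen}. The other upper estimates known to us also
come from ${\mathfrak z}$. Brian and Dow \cite{BD} showed that
${\mathfrak z}\leq\kappa$ whenever
$\max\{{\mathfrak b},\non(\N)\}\leq\kappa=\cof([\kappa]^\omega)$, and
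that ${\mathfrak z}=\aleph_1$ in the Laver model.

These papers leave open whether the bound of Hart and Kunen is exact
and, more generally, where $\kk$ lies in Cicho\'n's diagram. We answer
both questions.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $\cof(\M)\leq\kappa=\cof([\kappa]^\omega)$ then $\kk\leq\kappa$.
\item $\min\{{\mathfrak b},\cov(\N)\}\leq\kk$ and ${\mathfrak h}\leq\kk$.
\item It is consistent that ${\mathfrak d}=\aleph_1$ and
  $\kk={\mathfrak c}=\aleph_2$.
\end{enumerate}
\end{theorem}

Part (1) gives $\kk\leq\cof(\M)$ under the assumption
\begin{equation}\label{covering}
\cof([\cof(\M)]^\omega)=\cof(\M).
\end{equation}
This holds if $\cof(\M)<\aleph_\omega$. By the covering lemma it also
holds if there is no inner model with a measurable cardinal. We do not
know whether the assumption can be dropped. Apart from it, the
inequalities $\cov(\M)\leq\kk\leq\cof(\M)$ are the best that single
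entries of the diagram can give.

\begin{corollary}
Let ${\mathfrak x}$ be one of the ten cardinals in Cicho\'n's diagram.
\begin{enumerate}
\item If ${\mathfrak x}$ is $\add(\N)$, $\add(\M)$ or $\cov(\M)$ then
  ${\mathfrak x}\leq\kk$. In every other case $\kk<{\mathfrak x}$ is
  consistent.
\item If ${\mathfrak x}$ is $\cof(\M)$ or $\cof(\N)$ then
  \eqref{covering} implies $\kk\leq{\mathfrak x}$. In every other case
  ${\mathfrak x}<\kk$ is consistent.
\end{enumerate}
\end{corollary}
\begin{proof}
The inequalities were given above. The models not constructed in this
paper can be found in Chapter 7 of \cite{BJ}.

(1) We have $\kk<\cov(\N)$ in the random model, by \cite{DF}, and
$\kk<{\mathfrak b}$ in the Laver model, by \cite{BD}. The latter also
covers the four cardinals above ${\mathfrak b}$. Theorem \ref{main}(1)
gives $\kk<\non(\N)$ in any model of $\cof(\M)=\aleph_1<\non(\N)$.

(2) In the Cohen model $\non(\M)<\cov(\M)\leq\kk$, which covers
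$\non(\M)$ and the four cardinals below it. Theorem \ref{main}(3) covers
${\mathfrak d}$ and $\cov(\M)$. Theorem \ref{main}(2) gives
$\non(\N)<\kk$ in any model of
$\non(\N)=\aleph_1<{\mathfrak b}=\cov(\N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
As in \cite{DF}, the space will be the Stone space of a small
subalgebra of ${\mathcal P}(\omega)$. The reduction to subsets of
$2^\omega$ is in the spirit of \cite{BD}.

Fix a large regular $\theta$ and a model $M\prec H(\theta)$ of size
$\kappa$ such that
\begin{enumerate}
\item $\kappa\cup\{\kappa\}\subseteq M$,
\item every countable subset of $M$ is contained in a countable element
  of $M$.
\end{enumerate}
Since $\cof([\kappa]^\omega)=\kappa$, we can obtain $M$ as the union of
an elementary chain of length $\omega_1$. Every element of $M$ of size
at most $\kappa$ is a subset of $M$. Therefore $M$ includes a dominating
family, a splitting family, and a nonmeager subset of each perfect
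Polish space that belongs to $M$.

\begin{lemma}\label{antichain}
For every perfect tree $T\subseteq 2^{<\omega}$ there is an antichain
$D\subseteq 2^{<\omega}$ such that $D\in M$ and $D\cap T$ is infinite.
\end{lemma}
\begin{proof}
Choose $g(n)>n$ so that each node of $T\cap 2^n$ has at least two
extensions in $T\cap 2^{g(n)}$. Take $h\in M$ with $h(n)\geq g(n)$ for
all $n$, and put $n_0=0$ and $n_{j+1}=h(n_j)$. Then
$\langle n_j:j\in\omega\rangle\in M$. Induction on $j$ shows:
\begin{itemize}
\item[$(\star)$] if at most one node is chosen from each of
  $2^{n_1},\dots,2^{n_j}$, then some node of $T\cap 2^{n_j}$ extends
  none of the chosen nodes.
\end{itemize}
Indeed, a node that works for $j-1$ has two extensions in
$T\cap 2^{n_j}$, and at most one of them has been chosen.

The sequences $\langle S_j:j\in\omega\rangle$ for which
$S_j=T\cap 2^{n_j}$ infinitely often form a comeager subset of
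$\prod_j{\mathcal P}(2^{n_j})$. Fix such a sequence in $M$, and define
$D\in M$ by recursion on $j\geq 1$. If $S_j$ has a node that extends no
node put into $D$ earlier, put the lexicographically first such node
into $D$. The result is an antichain. Whenever $S_j=T\cap 2^{n_j}$,
$(\star)$ guarantees that a node is added at step $j$, and this node
belongs to $T$.
\end{proof}

Let $B={\mathcal P}(\omega)\cap M$ and let $X$ be its Stone space. The
weight of $X$ is at most $\kappa$, and $X$ is not scattered because $B$
contains an infinite independent family.

Suppose that $C\subseteq X$ is a Cantor set. Countably many elements of
$B$ separate the points of $C$, so by (2) the terms of some sequence
$\langle a_i:i\in\omega\rangle\in M$ do so. For $t\in 2^{<\omega}$ let
$$b_t=\{k\in\omega:\forall i<|t|\ (k\in a_i\iff t(i)=1)\}.$$
Define $\pi:X\to 2^\omega$ by requiring $b_{\pi(u)\rest n}\in u$ for all
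$n$. This map is continuous, and it is one-to-one on $C$. Hence $\pi[C]$
is the set of branches of a perfect tree $T$. Let $D$ be given by Lemma
\ref{antichain}.

For $t\in D\cap T$ pick $u_t\in C$ with $b_t\in u_t$. Since $C$ is
compact and metrizable, there is an infinite $E\subseteq D\cap T$ such
that $\langle u_t:t\in E\rangle$ converges. Choose $D_0\subseteq D$ in
$M$ with both $E\cap D_0$ and $E\setminus D_0$ infinite, and let
$b=\bigcup_{t\in D_0}b_t\in B$. The sets $b_t$, $t\in D$, are pairwise
disjoint, so for $t\in E$ we have $b\in u_t$ exactly when $t\in D_0$.
This contradicts the convergence.
\end{proof}

\section{Cantor sets and homomorphisms}
Let $Z$ be a Cantor set and let $B$ be a Boolean algebra that has
$\clop(Z)$ as a subalgebra. A {\em section} of $B$ consists of a
nonempty perfect set $P\subseteq Z$ and a homomorphism
$\Psi:B\to\clop(P)$ such that $\Psi(U)=U\cap P$ for $U\in\clop(Z)$.
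Note that a section remains a section in every generic extension, once
$P$ and its clopen subsets are reinterpreted.

\begin{lemma}\label{reduction}
Let $\kappa$ be infinite. If every Boolean algebra
$B\supseteq\clop(Z)$ of size at most $\kappa$ has a section, then
$\kappa<\kk$.
\end{lemma}
\begin{proof}
Let $X$ be a non-scattered compact space of weight at most $\kappa$.
Then $X$ maps continuously onto $[0,1]$, see \cite{PS}. So there are a
closed set $L\subseteq X$ and a continuous surjection $\pi:L\to Z$.
There are also a closed set $Y\subseteq 2^\kappa$ and a continuous
surjection $\rho:Y\to L$. Regard $\clop(Z)$ as a subalgebra of
$B=\clop(Y)$ by taking preimages under $\pi\circ\rho$.

By Stone duality, a section $(P,\Psi)$ of $B$ gives a continuous map
$\sigma:P\to Y$ such that $\pi\circ\rho\circ\sigma$ is the identity on
$P$. Therefore $\rho\circ\sigma$ embeds $P$ into $X$.
\end{proof}

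We will obtain sections from Sikorski's extension theorem
(\cite{Kop}, 5.9): a homomorphism from a subalgebra of $B$ into a
complete Boolean algebra extends to $B$. Given a homomorphism
$\Phi:B\to{\mathbb A}$, say that $p\in{\mathbb A}$ {\em decides} $b\in B$
if $p\leq\Phi(b)$ or $p\leq-\Phi(b)$. Forcing conditions are identified
with their images in the Boolean completion.

\begin{lemma}\label{criterion}
Let $\Phi:B\to{\mathbb A}$ be a homomorphism and let $P\subseteq Z$ be a
nonempty perfect set. Suppose that for $z\in P$ we are given downward
directed sets $G_z$ of nonzero elements of ${\mathbb A}$ such that
\begin{enumerate}
\item for $b\in B$ and $z\in P$ there is $p$ which decides $b$ and
  belongs to $G_y$ for all $y\in P$ in a neighborhood of $z$,
\item if $U\in\clop(Z)$ and $z\in U\cap P$ then $p\leq\Phi(U)$ for some
  $p\in G_z$.
\end{enumerate}
Then $B$ has a section.
\end{lemma}
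\begin{proof}
Put $\Psi(b)=\{z\in P:\exists p\in G_z\ p\leq\Phi(b)\}$. By directedness
and (1), the set $\{b:z\in\Psi(b)\}$ is an ultrafilter for each
$z\in P$. Thus $\Psi$ is a homomorphism into ${\mathcal P}(P)$. By (1),
$\Psi(b)$ and $\Psi(-b)$ are open, hence clopen. Applying (2) to $U$ and
to its complement we get $\Psi(U)=U\cap P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $Z=2^\omega$ and let $B\supseteq\clop(Z)$ have size $\kappa$. By
Lemma \ref{reduction} it suffices to find a section in each of the
following cases.

\medskip
{\sc Case 1}. $\kappa<\min\{{\mathfrak b},\cov(\N)\}$.

Let $\mu$ be the Haar measure on the group $2^\omega$. Extend the natural
embedding of $\clop(Z)$ into the measure algebra to a homomorphism
$\Phi$ on $B$. Choose Borel representatives $A_b$ of $\Phi(b)$, with
$A_U=U$ for clopen $U$.

Let $e_l$ be the characteristic function of $\{l\}$. Approximation of
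$A_b$ by clopen sets shows that
$\lim_l\mu(A_b\mathbin{\triangle}(A_b+e_l))=0$. Since
$\kappa<{\mathfrak b}$, there is a strictly increasing sequence
$\langle l_k:k\in\omega\rangle$ such that
$$\forall b\in B\ \forall^\infty k\quad
\mu\big(A_b\mathbin{\triangle}(A_b+e_{l_k})\big)<4^{-k}.$$
For $a\subseteq\omega$ let $t_a$ be the characteristic function of
$\{l_k:k\in a\}$, and put
$$N_{b,k}=\bigcup_{a\subseteq k}
\Big(t_a+\big(A_b\mathbin{\triangle}(A_b+e_{l_k})\big)\Big).$$
For each $b$ we have $\mu(N_{b,k})\leq 2^{-k}$ for almost all $k$. By
the Borel--Cantelli lemma and $\kappa<\cov(\N)$, there is
$x\in 2^\omega$ such that for all $b,c\in B$,
\begin{enumerate}
\item $x\notin N_{b,k}$ for almost all $k$,
\item the set $Q=\{x+t_a:a\text{ finite}\}$ misses the null sets
  $A_{b\wedge c}\mathbin{\triangle}(A_b\cap A_c)$ and
  $A_{-b}\mathbin{\triangle}(Z\setminus A_b)$.
\end{enumerate}
The set $P=\{x+t_a:a\subseteq\omega\}$ is perfect and $Q$ is dense in
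it. Suppose that $x\notin N_{b,k}$ for $k\geq k_0$ and that $a$ is
finite. Removing the elements of $a\setminus k_0$ one at a time, largest
first, we see that
$$x+t_a\in A_b\iff x+t_{a\cap k_0}\in A_b.$$
So there is a unique $\Psi(b)\in\clop(P)$ with
$\Psi(b)\cap Q=A_b\cap Q$. By (2) and the density of $Q$, the pair
$(P,\Psi)$ is a section.

\medskip
{\sc Case 2}. $\kappa<{\mathfrak h}$.

Identify $Z$ with ${\mathcal P}(\omega)$, and let $\dot z$ name the
generic real of Mathias forcing. Let $\Phi$ be a homomorphism from $B$
into the completion of this forcing which sends each $U\in\clop(Z)$ to
the Boolean value of $\dot z\in U$.

For $b\in B$ let ${\mathcal D}_b$ consist of the infinite sets $A$ such
that for every finite $s\subseteq\omega$ some condition
$(s,A\setminus n)$ decides $b$. This family is closed under infinite
almost-subsets. It is dense, by the pure decision property of Mathias
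forcing and a diagonalization over $s$. As $\kappa<{\mathfrak h}$, there
is $A\in\bigcap_b{\mathcal D}_b$.

Choose $f_b(a)>a$ so that $(s,A\setminus f_b(a))$ decides $b$ for all
$s\subseteq a+1$. Since $\kappa<{\mathfrak b}$, we can pick
$a_0<a_1<\cdots$ in $A$ such that for every $b$ we have
$a_{i+1}\geq f_b(a_i)$ for almost all $i$. Let $P$ be the set of all
subsets of $\{a_i:i\in\omega\}$. For $z\in P$ let $G_z$ consist of the
conditions
$$\big(z\cap(a_i+1),\ \{a_j:j>i\}\big),\qquad i\in\omega.$$
They form a decreasing sequence. The $i$-th one depends only on
$z\cap(a_i+1)$, and it forces that $\dot z$ agrees with $z$ up to $a_i$.
For each $b$ it decides $b$ once $i$ is large enough. Thus Lemma
\ref{criterion} applies.
\end{proof}

\section{Adding Cantor sets without adding unbounded reals}
The forcing for Theorem \ref{main}(3) is a creature forcing with bigness
and halving. This technique is due to Ros{\l}anowski and Shelah
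\cite{RS}, and the proof of Lemma \ref{decision} follows the pattern of
Kellner and Shelah \cite{KS}. Similar forcings were used for polarized
partitions in \cite{SZ} and \cite{BK}. We use two forcings built from
the same creatures. One adds a point and is the target of a
homomorphism. The other adds a perfect set of such points.

By recursion on $m$ define finite sets $X_m$ as follows. Put
$$N_m=\prod_{i<m}2^{|X_i|},\qquad K_m=N_0+\dots+N_m.$$
By Ramsey's theorem there are numbers $2=R_m(0)<R_m(1)<\cdots$ with the
following property. If the one- and two-element subsets of a set of size
$R_m(k+1)$ are colored with $2^{N_m}$ colors, then there is a subset of
size $R_m(k)$ on which the color depends only on cardinality. For a
finite set $D$ with at least two elements let
$$\|D\|_m=\max\{k:R_m(k)\leq|D|\}.$$
Let $X_m$ be a set of size $R_m(2^{mK_m})$, and let $Z=\prod_m X_m$.

An {\em $m$-creature} is a pair $c=(D,h)$ where $D\subseteq X_m$,
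$|D|\geq 2$, $h\in\omega$ and $w(c)=\|D\|_m-h\geq 1$. Its norm is
$$\nor(c)=\frac{\log_2 w(c)}{K_m}.$$
In particular $\nor(X_m,0)=m$. Write $(D',h')\leq(D,h)$ if
$D'\subseteq D$ and $h'\geq h$. The {\em half} of $c=(D,h)$ is the
creature $(D,h+\lfloor w(c)/2\rfloor)$. The following creatures have
$w\geq w(c)/2$, and hence norm at least $\nor(c)-1/K_m$:
\begin{itemize}
\item[(H1)] the half of $c$,
\item[(H2)] $(D',h)$, whenever $(D',h')$ is a creature below the half of
  $c$,
\item[(H3)] $(D',h)$, whenever $\nor(c)\geq 1$, $D'\subseteq D$ and
  $\|D'\|_m\geq\|D\|_m-1$.
\end{itemize}
For (H2) note that $\|D'\|_m\geq h'+1\geq h+\lfloor w(c)/2\rfloor+1$.

An {\em $n$-tail} is a sequence $\bc=\langle c_m:m\geq n\rangle$ of
$m$-creatures $c_m=(D_m,h_m)$ with $\lim_m\nor(c_m)=\infty$. Tails are
compared coordinatewise, wherever both are defined. For $d\in\{1,2\}$, a
{\em $d$-stem} of length $n$ is an element of $\prod_{m<n}[X_m]^d$.
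There are at most $N_n$ of these. A $d$-stem $t'$ {\em follows $\bc$
from $t$} if $t\subseteq t'$ and $t'(m)\subseteq D_m$ for
$|t|\leq m<|t'|$.

\begin{definition}
$\PP_d$ is the set of pairs $(t,\bc)$ where $t$ is a $d$-stem and $\bc$
is a $|t|$-tail. We put $(t',\bc')\leq(t,\bc)$ if $t'$ follows $\bc$
from $t$ and $\bc'\leq\bc$.
\end{definition}

If $\bc$ begins before $|t|$, then $(t,\bc)$ means that its extra terms
are discarded. For each $L\geq|t|$, the conditions $(t',\bc)$ with $t'$
of length $L$ following $\bc$ from $t$ are predense below $(t,\bc)$.
Say that $(t,\bc)$ {\em almost decides} a name $\tau$ if, for some $L$,
each of these conditions decides $\tau$. Every larger $L$ then works as
well. The property is preserved when $\bc$ is decreased, and when $t$ is
replaced by a stem that follows $\bc$ from $t$.

\begin{lemma}\label{homogeneous}
Let $\bc$ be an $n$-tail with all norms at least $1$. Let $L\geq n$, and
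let $\chi$ be a $2$-coloring of the $d$-stems of length $L$. There is an
$n$-tail $\be\leq\bc$ such that
\begin{enumerate}
\item $e_m=c_m$ for $m\geq L$, and $\nor(e_m)\geq\nor(c_m)-1$ for all
  $m\geq n$,
\item for each $d$-stem $t$ of length $n$, $\chi$ is constant on the
  stems of length $L$ that follow $\be$ from $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\chi_L=\chi$ and proceed downward from $m=L-1$ to $m=n$. Color
$a\in[D_m]^d$ by the function $t\mapsto\chi_{m+1}(t^\frown a)$ on the
stems of length $m$. At most $2^{N_m}$ colors occur, so there is a
homogeneous $D'_m\subseteq D_m$ with $\|D'_m\|_m\geq\|D_m\|_m-1$. Let
$\chi_m$ be its color and let $e_m=(D'_m,h_m)$. Then (2) is clear, and
(1) follows from (H3).
\end{proof}

\begin{lemma}\label{decision}
Let $\tau$ be a $\PP_d$-name for an ordinal, let $r\in\omega$, and let
$\bc$ be an $n$-tail with all norms at least $r+2$. There is an $n$-tail
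$\bc^\star\leq\bc$, with all norms at least $r$, such that
$(t,\bc^\star)$ almost decides $\tau$ for every $d$-stem $t$ of length
$n$. If $\tau$ is forced to be $0$ or $1$, we can arrange that each of
these conditions decides $\tau$.
\end{lemma}
\begin{proof}
List the $d$-stems of length at least $n$ as
$\langle t_j:j\in\omega\rangle$, without repetitions. We construct
$n$-tails $\bc=\bc^0\geq\bc^1\geq\cdots$ such that
\begin{enumerate}
\item $c^{j+1}_m=c^j_m$ for $m<|t_j|$,
\item $\nor(c^{j+1}_m)\geq\min\{\nor(c^j_m)-1/K_m,\ r+2+j\}$ for all $m$,
\item either $(t_j,\bc^{j+1})$ almost decides $\tau$, or no condition
  $(t_j,\be)$ with $\be\leq\bc^{j+1}$ does.
\end{enumerate}

{\sc Successor step}. Obtain $\bc'$ from $\bc^j$ by halving all
creatures with index $m\geq|t_j|$. If no condition $(t_j,\be)$ with
$\be\leq\bc'$ almost decides $\tau$, put $\bc^{j+1}=\bc'$. Then (2)
holds by (H1).

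Otherwise fix such an $\be$, with a witness $L$ so large that
$\nor(e_m)\geq r+2+j$ for $m\geq L$. For $m\geq L$ let $c^{j+1}_m=e_m$.
For $|t_j|\leq m<L$ let $c^{j+1}_m$ consist of the set from $e_m$ and
the integer from $c^j_m$. Then (2) holds by (H2). The tails $\bc^{j+1}$
and $\be$ are followed from $t_j$ by the same stems, and they agree from
$L$ on. So $(t_j,\bc^{j+1})$ almost decides $\tau$.

\medskip
{\sc Limit step}. By (1), the $m$-th creature changes at most $K_m$
times. Let $c^\omega_m$ be its final value. By (2),
$$\nor(c^j_m)\geq r+2+j\ \Longrightarrow\ \nor(c^\omega_m)\geq r+1+j.$$
The premise holds for all $m$ if $j=0$, and for almost all $m$ in
general. Hence $\bc^\omega$ is an $n$-tail with all norms at least
$r+1$, and it lies below every $\bc^j$.

Call a stem $t$ of length at least $n$ {\em good} if $(t,\bc^\omega)$
almost decides $\tau$. By (3), $t$ is good as soon as some $(t,\be)$
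with $\be\leq\bc^\omega$ almost decides $\tau$. We claim that every stem
of length $n$ is good.

Suppose that $t$ has length $n$ and is not good. For each $L\geq n$
apply Lemma \ref{homogeneous} to $\bc^\omega$, coloring the stems of
length $L$ according to whether they are good. Call the resulting tail
$\be^L$. If all stems of length $L$ following $\be^L$ from $t$ were
good, then $(t,\be^L)$ would almost decide $\tau$, and $t$ would be
good. So none of them is good. No shorter stem following $\be^L$ from
$t$ is good either, since goodness passes to extensions that follow
$\bc^\omega$.

There are only finitely many $m$-creatures for each $m$. So there is a
sequence $\be$ each of whose initial segments is an initial segment of
$\be^L$ for infinitely many $L$. Since
$\nor(e_m)\geq\nor(c^\omega_m)-1$, it is an $n$-tail. No stem that
follows $\be$ from $t$ is good. But some $(t',\be')\leq(t,\be)$ decides
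$\tau$, and then $t'$ is good. This contradiction proves the claim, and
$\bc^\star=\bc^\omega$ satisfies the first assertion.

For the second assertion, take one $L$ that witnesses the goodness of
all stems of length $n$. Color a stem $t'$ of length $L$ with $1$ if
$(t',\bc^\omega)$ forces $\tau=1$, and with $0$ otherwise. Let
$\bc^\star\leq\bc^\omega$ be given by Lemma \ref{homogeneous}. Its norms
are at least $r$. Below each $(t,\bc^\star)$ with $|t|=n$ there is now a
predense set of conditions forcing the same value of $\tau$.
\end{proof}

\begin{lemma}\label{proper}
$\PP_2$ is proper and $\omega^\omega$-bounding.
\end{lemma}
\begin{proof}
Let $M\prec H(\theta)$ be countable, with $\PP_2$ and $(t,\bc^0)$ in
$M$. Let $\langle\tau_i:i\in\omega\rangle$ list the names for ordinals
that lie in $M$. Given $\bc^i\in M$, choose $n_i\geq|t|$, larger than
all earlier $n_j$, such that $\nor(c^i_m)\geq i+2$ for $m\geq n_i$.
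Inside $M$, apply Lemma \ref{decision} with $r=i$ to $\tau_i$ and the
part of $\bc^i$ from $n_i$ on. Keeping the creatures below $n_i$, we get
$\bc^{i+1}\leq\bc^i$ such that $(t,\bc^{i+1})$ almost decides $\tau_i$.
This condition forces $\tau_i\in F_i$ for some finite set $F_i\in M$.

The pointwise limit $\bc^\omega$ has norms at least $i$ on
$[n_i,n_{i+1})$, so it is a tail. The condition $(t,\bc^\omega)$ forces
$\tau_i\in F_i$ for every $i$. It is therefore $M$-generic, and it
forces a ground model bound on every element of $\omega^\omega$ that has
a name in $M$.
\end{proof}

\begin{lemma}\label{adding}
$\PP_2$ adds a section to every ground model Boolean algebra
$B\supseteq\clop(Z)$.
\end{lemma}
\begin{proof}
The stems in a $\PP_1$-generic filter determine a point of $Z$. Let
$\dot z$ be its name. In the ground model let ${\mathbb A}$ be the
completion of $\PP_1$, and fix a homomorphism $\Phi:B\to{\mathbb A}$
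which sends each $U\in\clop(Z)$ to the Boolean value of $\dot z\in U$.

For $b\in B$ let ${\mathcal D}_b$ be the set of $(s,\bc)\in\PP_2$ such
that, for every $1$-stem $t$ of length $|s|$, the condition
$(t,\bc)\in\PP_1$ decides $b$. This set is dense. Indeed, given a
condition, first lengthen its stem until all remaining norms are at
least $2$. Then apply Lemma \ref{decision} with $d=1$ and $r=0$ to the
truth value of the statement that $\Phi(b)$ is in the generic filter.

Let $G\subseteq\PP_2$ be generic. The union of its stems is a sequence
of two-element sets $H_m\subseteq X_m$, so $P=\prod_m H_m$ is a perfect
subset of $Z$. For $z\in P$ and $(s,\bc)\in G$ put
$$(s,\bc)_z=\big(\langle\{z(m)\}:m<|s|\rangle,\ \bc\big),$$
which is a condition in the ground model $\PP_1$. Let
$G_z=\{p_z:p\in G\}$. If $q\leq p$ in $G$ then $q_z\leq p_z$, because
$z(m)\in H_m$ for all $m$. Hence $G_z$ is directed.

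If $p=(s,\bc)\in G\cap{\mathcal D}_b$, then $p_z$ decides $b$ and
depends only on $z\rest|s|$. This is condition (1) of Lemma
\ref{criterion}. Condition (2) holds because $G$ contains conditions
with arbitrarily long stems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Over a model of the Continuum Hypothesis, iterate $\PP_2$ with countable
support for $\omega_2$ steps. The iterands have size continuum, and by
Lemma \ref{proper} they are proper and $\omega^\omega$-bounding. By the
standard iteration theorems (\cite{BJ}, Chapter 6), the iteration is
proper, $\omega^\omega$-bounding and $\aleph_2$-c.c. The final model
satisfies ${\mathfrak d}=\aleph_1$ and ${\mathfrak c}\leq\aleph_2$, and
each of its subsets of $\omega_1$ appears at an intermediate stage.

Let $B\supseteq\clop(Z)$ be a Boolean algebra of size at most $\aleph_1$
in the final model. Up to an isomorphism fixing $\clop(Z)$, it belongs
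to an intermediate model. By Lemma \ref{adding} the next iterand adds a
section of $B$, and this remains a section at the end. Lemma
\ref{reduction} gives $\kk>\aleph_1$. As $\kk\leq{\mathfrak c}$, we
conclude that $\kk={\mathfrak c}=\aleph_2$.
\end{proof}

\end{document}
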